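# Toeplitz+Hankel operators by averaging along diagonals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ehrhardt, Hagger and Virtanen proved that a bounded Toeplitz+Hankel matrix on $\ell^p$ ($1\le p\le\infty$) or $H^p$ ($1<p<\infty$) is uniquely the sum of a bounded Toeplitz operator and a bounded Hankel operator, with estimates for the norm and the essential norm. We give one short proof for all these spaces, with the same constants: the Toeplitz part is obtained by replacing each diagonal of the matrix by its mean value. We also settle their conjecture on $H^1$. It is false for boundedness and true for compactness.

## 1. The theorem and its known proofs

Let $X$ be either $\ell^p=\ell^p(\mathbb N_0)$ with $1\le p\le\infty$, or the Hardy space $H^p\subset L^p(\mathbb T)$ with $1<p<\infty$. Let $1/p+1/q=1$. Integrals over $\mathbb T$ use normalized Lebesgue measure.

For $k\in\mathbb Z$, let $e_k$ be the $k$-th unit vector of $\ell^p(\mathbb Z)\supset\ell^p$, or the function $z^k$, respectively. A bounded operator $A$ on $X$ has matrix entries $A_{j,k}=\langle Ae_k,e_j\rangle$ for $j,k\ge0$, and $|A_{j,k}|\le\|A\|$. On $\ell^\infty$ we assume, as in [EHV], that $A$ acts by its matrix. We do not assume this of the compact perturbations $K$ below.

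For $a\in L^1(\mathbb T)$, let $T(a)$ be the Toeplitz matrix $(\hat a_{j-k})_{j,k\ge0}$. We define a symbol class $M$ and a constant $c$ as follows.

- If $X=\ell^p$, then $M=M^p$ consists of those $a\in L^1$ for which convolution with $\hat a$ is bounded on $\ell^p(\mathbb Z)$. The norm $\|a\|_M$ is the norm of this convolution operator, and $c=1$.
- If $X=H^p$, then $M=L^\infty$, and $c$ is the norm of the Riesz projection $P$ on $L^p$.

In both cases $T(a)$ is a compression of an operator of norm $\|a\|_M$, so $\|T(a)\|\le c\|a\|_M$.

For $b\in L^1$, let $H(b)$ be the Hankel matrix $(\hat b_{j+k+1})_{j,k\ge0}$. If $b\in L^\infty$, this is the matrix of the bounded operator $f\mapsto P\big(b(z)\bar zf(\bar z)\big)$ on $H^p$.

The following statement combines the two main theorems of [EHV] (Theorems 10 and 20) with the explicit estimates behind them (Theorems 7 and 17).

**Theorem 1** (Ehrhardt–Hagger–Virtanen). *For a bounded operator $A$ on $X$, the following are equivalent.*

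*(i) $A_{j-1,k}+A_{j+1,k}=A_{j,k-1}+A_{j,k+1}$ for all $j,k\ge1$.*

*(ii) $A_{j,k}=\varphi_{j-k}+\psi_{j+k+1}$ for some sequences $\varphi,\psi$. One may equivalently require these sequences to be bounded.*

*(iii) $A=T(a)+H$, where $a\in M$ and $H=(\rho_{j+k+1})$ is a bounded Hankel operator with $\rho_n\to0$. If $X=H^p$, then moreover $H=H(b)$ for some $b\in L^\infty$.*

*The function $a$ and the sequence $\rho$ are unique, and hence so is $P(\bar zb)$. For every compact operator $K$ on $X$,*

$$\max\Big\{\|a\|_M,\ \frac{\|H+K\|}{1+c}\Big\}\le\|A+K\|\le c\|a\|_M+\|H+K\|. \tag{1}$$

*In particular, $\|A\|\simeq\max\{\|a\|_M,\|H\|\}$ and $\|A\|_{\rm ess}\simeq\max\{\|a\|_M,\|H\|_{\rm ess}\}$.*

### Previous proofs

The proof in [EHV] first solves (i) by a parity computation to obtain (ii). The two summands found in this way may be unbounded. A subsequential limit of shifts of $A$ then gives a two-sided operator, which still has a Hankel part. That part is separated by two different arguments.

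- On $\ell^p$, an averaging argument and a second subsequence isolate a checkerboard matrix, which is subtracted.
- On $H^p$, a symbol is divided by $1-z^2$. The quotient is shown to be bounded using a telescoping identity and the density of the orbits of irrational rotations [EHV, Lemma 12].

The estimates (1) are proved afterwards, separately in the two cases.

Das, Das and Sarkar [DDS] proved the decomposition on vector-valued $H^2$ without two-sided operators. Theirs is the most direct proof I have found. Writing $S$ for the shift, they observe that (i) says that $S^*A-AS$ is Toeplitz. They compute the symbol of $S^{*n}A-AS^n$ by induction, divide by $z-\bar z$, and apply the same irrational rotation lemma. Babbar, Javed and Maji [BJM] extended that argument to the polydisc in 2026. Both papers treat only $p=2$.

### What is new

We go directly from (i) to (iii) by taking one Banach limit along the diagonals of $A$. One identity shows that the remainder is Hankel. One inequality bounds the Toeplitz part and gives (1). Both are the same for every $X$. The parity computation, the subsequences, the two-sided decomposition theorems, the checkerboard correction, the division of symbols and the rotation lemma are no longer needed.

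Shifting along diagonals goes back to Brown and Halmos [BH] and is also used in [EHV]. Arveson [Ar] used a Banach limit of these shifts to project $B(H^2)$ onto the Toeplitz operators. Our observation is that this projection, together with the reading of (i) used in [DDS], already yields the decomposition.

We use no theorem about Toeplitz or Hankel operators. Besides the Hahn–Banach theorem, $L^p$ duality and elementary Fourier analysis, the proof needs only the boundedness of $P$ and F. Riesz's factorization, both only for $H^p$.

Theorem 2 in Section 3, which settles the $H^1$ conjecture of [EHV], is also new to my knowledge. It is not used in the proof of Theorem 1.

## 2. Proof of Theorem 1

The implications (iii)⇒(ii)⇒(i) are immediate, with either reading of (ii). Assume (i).

Fix a Banach limit $\operatorname{LIM}$, that is, a shift-invariant linear functional of norm one on bounded sequences that extends the ordinary limit. (To obtain one, extend $\lim$ by Hahn–Banach under the seminorm $\limsup_N|x_1+\dots+x_N|/N$.) It ignores finitely many terms, so we may define

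$$t_m=\operatorname*{LIM}_n A_{m+n,\,n}\qquad(m\in\mathbb Z).$$

By shift invariance, $\operatorname{LIM}_nA_{j+n,k+n}=t_{j-k}$ for all $j,k\in\mathbb Z$.

**Step 1: the remainder is Hankel.** Condition (i) says that $A_{j+1,k}-A_{j,k+1}$ is unchanged when $j$ and $k$ both increase by one. Hence

$$A_{j+1,k}-A_{j,k+1}=\operatorname*{LIM}_n\big(A_{j+1+n,\,k+n}-A_{j+n,\,k+1+n}\big)=t_{(j+1)-k}-t_{j-(k+1)}.$$

Thus $A_{j,k}-t_{j-k}$ depends only on $j+k$. Call it $\rho_{j+k+1}$.

**Step 2: the Toeplitz part is bounded.** Let $K$ be compact. Then

$$K_{j+n,k+n}\to0\qquad(n\to\infty). \tag{2}$$

Indeed, if $X\ne\ell^\infty$, the norm-one functionals $\langle\cdot,e_j\rangle$ tend to zero pointwise on $X$, hence uniformly on the relatively compact set $\{Ke_k:k\ge0\}$. If $X=\ell^\infty$, then $e_k\to0$ weakly, so $\|Ke_k\|\to0$.

Let $f=\sum f_ke_k$ and $g=\sum g_je_j$ be finite sums over $\mathbb Z$, and let $U$ be the isometric shift $e_k\mapsto e_{k+1}$. For large $n$, the vectors $U^nf$ and $U^ng$ involve only nonnegative indices. Therefore

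$$\Big|\sum_{j,k}t_{j-k}f_k\overline{g_j}\Big|=\Big|\operatorname*{LIM}_n\big\langle(A+K)U^nf,\,U^ng\big\rangle\Big|\le\|A+K\|\,\|f\|_p\|g\|_q. \tag{3}$$

**Step 3: the symbols.** Put $C=\|A+K\|$. We check that (3) gives $t=\hat a$ with $\|a\|_M\le C$. The arguments in this step are classical (compare [BS, Chapter 2]) and are included for completeness.

*Let $X=\ell^p$.* Taking $f=e_0$, or $g=e_0$, in (3) gives $\|t\|_p\le C$ and $\|t\|_q\le C$. So $t\in\ell^2(\mathbb Z)$, and $t=\hat a$ for some $a\in L^2$. The bound $\|a\|_M\le C$ follows from (3) by duality and density if $p<\infty$, and from $\|t\|_1\le C$ if $p=\infty$.

*Let $X=H^p$.* Taking $f=1$ in (3) gives, by duality, a function $a\in L^p$ with $\hat a=t$. The left side of (3) is then $|\int af\bar g|$. So $\int|a|^p|f|^p\le C^p\int|f|^p$ for all trigonometric polynomials $f$, and hence for all continuous $f$. Thus $|a|\le C$ almost everywhere.

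In both cases $H=A-T(a)$ is bounded, and its matrix is $(\rho_{j+k+1})$ by Step 1. Its first column shows that $\rho_n\to0$. (On $\ell^\infty$, use the first row, which is summable.)

On $H^p$, the function $b$ comes from the usual proof of Nehari's theorem [Ne]. Put $\Lambda(u)=\langle Hu,1\rangle$ for $u\in H^\infty$. Since $H$ is Hankel,

$$\Lambda(fg)=\int(Hf)(z)\,g(\bar z)$$

for analytic polynomials $f,g$, and by Fejér approximation for all $f,g\in H^\infty$. Factor a nonzero $u\in H^\infty$ as $Bv$, with $B$ a Blaschke product and $v\in H^\infty$ zero-free in the disc [Du, Chapter 2]. Taking $f=Bv^{1/p}$ and $g=v^{1/q}$ gives $|\Lambda(u)|\le\|H\|\|u\|_1$. By Hahn–Banach, $\Lambda(u)=\int b(z)\bar zu(\bar z)$ for some $b\in L^\infty$. For $u=z^n$ this reads $\rho_{n+1}=\hat b_{n+1}$, so $H=H(b)$. This proves (iii).

**Step 4: uniqueness and norms.** In any decomposition as in (iii), the condition $\rho_n\to0$ forces

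$$\hat a_m=\lim_{n\to\infty}A_{m+n,\,n}. \tag{4}$$

So $a$ is unique, and then so is $\rho$. Step 3 gave $\|a\|_M\le\|A+K\|$. The other two inequalities in (1) follow from the triangle inequality and $\|T(a)\|\le c\|a\|_M$. Taking $K=0$, or the infimum over $K$, gives the two norm equivalences. $\blacksquare$

**Remark.** The statements in [EHV] about prescribed summands follow at once. If $A$ is written as in (ii), then

$$\varphi_{j-k}-\hat a_{j-k}=\rho_{j+k+1}-\psi_{j+k+1}.$$

This matrix is both Toeplitz and Hankel, so its entries depend only on the parity of $j+k$. It vanishes if $\varphi$ or $\psi$ tends to zero, for instance if either is the Fourier sequence of an integrable function. In that case the given summands are themselves bounded. If $A$ is compact, then (1) with $K=-A$ gives $a=0$, so $H=A$ is compact.

## 3. The endpoint $H^1$

At the start of their Section 3, Ehrhardt, Hagger and Virtanen conjecture that on $H^1$, too, boundedness (compactness) of $T(a)+H(b)$ implies boundedness (compactness) of both summands. For the theory of the individual operators on $H^1$, see [PV]; we will not need it.

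**Theorem 2.**

*(a) If $a,b\in L^1$ and $T(a)+H(b)$ is the matrix of a compact operator on $H^1$, then $a=0$ and $H(b)$ is compact.*

*(b) Let $F(z)=(1-z)^i$, with the principal branch, and put*

$$a(z)=F(\bar z),\qquad b(z)=-\bar zF(z).$$

*Then $a,b\in L^\infty$ and $T(a)+H(b)$ is bounded on $H^1$, but neither $T(a)$ nor $H(b)$ is. Nor is this operator the sum of any other bounded Toeplitz and Hankel operators on $H^1$.*

*Proof.* (a) By the Riemann–Lebesgue lemma, the proofs of (2) and (4) apply on $H^1$. Together they give $\hat a=0$.

(b) We have $|F|\le e^{\pi/2}$, so $a,b\in L^\infty$. Write $F(z)=\sum_{n\ge0}\gamma_nz^n$, and set $\gamma_n=0$ for $n<0$. The binomial series and Euler's beta integral give, for $n\ge0$,

$$\gamma_{n+1}=\frac{\Gamma(n+1-i)}{\Gamma(-i)\,(n+1)!}=\int_0^1x^nw(x)\,dx,\qquad w(x)=\frac{x^{-i}(1-x)^i}{\Gamma(-i)\,\Gamma(1+i)}.$$

The function $w$ is bounded on $(0,1)$.

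*The sum is bounded.* The Poisson kernel $\mathcal P_x(z)=\sum_{j\in\mathbb Z}x^{|j|}z^j$ has $L^1$ norm one for $0<x<1$. The Fejér–Riesz inequality [Du, Theorem 3.13] states that $\int_{-1}^1|f(x)|\,dx\le\pi\|f\|_1$ for $f\in H^1$. Hence

$$(Rf)(z)=\bar z\int_0^1f(x)\,\mathcal P_x(z)\,w(x)\,dx$$

defines a bounded operator $R:H^1\to L^1$. For $k\ge0$, the $j$-th Fourier coefficient of $Rz^k$ is

$$\int_0^1x^{k+|j+1|}w(x)\,dx=\begin{cases}\gamma_{k-j},&j<0,\\ \gamma_{j+k+2},&j\ge0.\end{cases}$$

The $j$-th coefficient of $az^k$ is $\gamma_{k-j}$ for every $j$. So the coefficients of $az^k-Rz^k$ with negative index vanish. Since polynomials are dense in $H^1$, the formula $Af=af-Rf$ defines a bounded operator on $H^1$. Its matrix is

$$A_{j,k}=\gamma_{k-j}-\gamma_{j+k+2}=\hat a_{j-k}+\hat b_{j+k+1}.$$

*The summands are unbounded.* Suppose that $T=T(a)$ is bounded on $H^1$. For $0<r<1$, let $u_r(z)=(1-rz)^{-1}=\sum_{k\ge0} r^kz^k$, a convergent power series in $r$ with values in $H^1$. The $j$-th coefficient of $Tu_r$ is $\sum_k\gamma_{k-j}r^k=F(r)r^j$, so $Tu_r=F(r)u_r$. Differentiating in $r$ gives

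$$\big(T-F(r)I\big)(zu_r^2)=F'(r)\,u_r.$$

Here $|F(r)|=1$, $|F'(r)|=(1-r)^{-1}$, and $\|zu_r^2\|_1=\|u_r\|_2^2=(1-r^2)^{-1}$. Hence $\|u_r\|_1\le\|T\|+1$ for all $r$. Fatou's lemma then gives $(1-z)^{-1}\in L^1$, which is false. So $T(a)$ is unbounded, and therefore so is $H(b)=A-T(a)$.

Finally, the entries of the first column of any bounded Hankel operator on $H^1$ tend to zero. As in (4), the Toeplitz part of any splitting of $A$ into bounded Toeplitz and Hankel operators would have to be $T(a)$. $\blacksquare$
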